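\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\cdeg}{cdeg}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\uP}{\underline{P}}
\newcommand{\Pind}{P_{\mathrm{Ind}}}
\newcommand{\lift}[1]{\widetilde{#1}}
\newcommand{\card}[1]{\lvert #1\rvert}
\let\setminus=\smallsetminus

\begin{document}

\title[Regularity of Binomial Edge Ideals of Block Graphs]{A Short Proof of
LaClair's Theorem on the Regularity of Binomial Edge Ideals of Block Graphs}
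\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LaClair attached to a graph $G$ the largest total length $\nu(G)$ of a suitably
ordered family of disjoint induced paths. For block graphs, he described these
families by four forbidden subgraphs and proved that $\nu(G)$ is the
Castelnuovo--Mumford regularity of $S/J_G$, where $J_G$ is the binomial edge
ideal. We give a short proof of both statements. The description by forbidden
subgraphs reduces to one lemma on disjoint paths in a tree. The same lemma lets
us replace $\nu(G)$ by a count of cut vertices and components, and two brief
inductions along one exact sequence identify this count with the regularity. No
Gr\"obner bases are used.
\end{abstract}

\maketitle

\section{Introduction}

The Castelnuovo--Mumford regularity of a graded module bounds the degrees of all
of its syzygies. When the module is built from a graph, one would like to read
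this number off the graph. We consider the binomial edge ideal $J_G\subseteq S$
of Herzog et al.\ \cite{HHHKR} and Ohtani \cite{Oht}. For an arbitrary graph,
$\reg(S/J_G)$ is at least the length of every induced path \cite{MM}, and at
most the largest number of edges no two of which lie in a common clique
\cite{RSK}.

Herzog and Rinaldo \cite{HR} asked for an exact formula when $G$ is a block
graph. Their results show that if such a graph is connected and has an edge,
then $\reg(S/J_G)$ exceeds the number of cut vertices; for trees, see also
\cite{JNR}. Mascia and Rinaldo \cite{MR} computed the regularity by an algorithm
that successively deletes the centers of certain induced subgraphs called
flowers. LaClair \cite{LaC} answered the question using families of
\emph{directed oriented induced paths} (DOIP), whose largest total length he
denoted by $\nu(G)$. We give a new proof of his main theorem, whose terms are
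recalled in Definitions \ref{defn_doip} and \ref{defn_forbidden}.

\begin{theoremx}[LaClair]\label{thm_main}
Let $G$ be a block graph.
\begin{enumerate}
\item A family of vertex-disjoint induced paths of $G$ is DOIP for some
orientation if and only if it is DOIP for every orientation, if and only if it
has no internal strand, internal fork, double fork, or complete ladder
(Theorem~\ref{thm_char}). Thus $\nu(G)$ is the largest total length of a family
without these subgraphs.
\item Over every field, $\nu(G)=\reg(S/J_G)$ (Theorem~\ref{thm_reg}).
\end{enumerate}
\end{theoremx}

The proof of (1) in \cite{LaC} excludes cycles in an auxiliary directed graph by
going through the ways in which connecting paths can intersect. In (2), the
inequality $\nu(G)\le\reg(S/J_G)$ is obtained there, for all graphs, from a
Gr\"obner basis and the theorem of Conca and Varbaro \cite{CV}. The reverse
inequality takes a second case analysis, which follows the forbidden subgraphs
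through the completion of a vertex.

Our proof treats paths and regularity separately. Let $\kappa(G)$ be the number
of cut vertices plus the number of components having an edge, and let $\rho(G)$
be the maximum of $\kappa$ over the induced subgraphs of $G$. In
Section~\ref{sec_doip}, we pass to the vertex--block incidence forest, where
Lemma~\ref{lem_tree} replaces the first case analysis and also leads to
$\nu(G)=\rho(G)$. In Section~\ref{sec_reg}, we prove $\rho(G)=\reg(S/J_G)$.
Completing a cut vertex lowers $\kappa$ by exactly one, and the second case
analysis is replaced by the few lines of Lemma~\ref{lem_drop}. Beyond textbook
facts on blocks, local cohomology, and the $2$-minors of a generic matrix with
two rows, everything we use is proved below.

Several ingredients come from earlier work. The exact sequence is due to Ohtani
\cite{Oht}. Our lower bound on the regularity is the argument of \cite{EHH} and
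\cite{HR}, written in terms of local cohomology. Our upper bound follows the
induction scheme of \cite{RSK}, as does LaClair's, and the idea of completing an
outermost vertex that lies in at least three blocks is taken from
\cite[Section~7]{LaC}. The equality $\rho(G)=\reg(S/J_G)$ is itself implicit in
the literature, since it can be deduced from \cite[Theorem~4.2]{MR} together
with \cite{HR} and \cite{MM}. What we add is its direct proof through
Lemma~\ref{lem_drop}, the tree argument for (1), and the combinatorial proof
that $\nu(G)=\rho(G)$.

\section{Background}

\subsection{Graphs}

Graphs are finite and simple. We write $G[W]$ for the subgraph induced on $W$,
and $G\setminus v$ for the result of deleting the vertex $v$. A \textbf{cut
vertex} is a vertex whose deletion increases the number of components. The
\textbf{completion} $G_v$ is obtained from $G$ by joining every two neighbors of
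$v$. A path may consist of a single vertex. Its vertices other than its ends are
\textbf{internal}.

Let $L$ and $M$ be disjoint paths in the same component of a forest. Exactly one
path meets $L$ in just its first vertex and $M$ in just its last. We call it the
\textbf{connector} of $L$ and $M$. It lies in every connected subgraph that
meets both $L$ and $M$.

\subsection{Binomial Edge Ideals}

Let $\K$ be a field, $S=\K[x_v,y_v : v\in V(G)]$, and $f_{ab}=x_ay_b-x_by_a$.
The \textbf{binomial edge ideal} of $G$ is $J_G=(f_{ab} : \{a,b\}\in E(G))$. We
write $R_G=S/J_G$, where $S$ always has the variables belonging to the graph in
question.

\begin{lem}[Ohtani \cite{Oht}]
For each vertex $v$ of $G$, there is an exact sequence of graded $S$-modules
\begin{equation}\label{eqn_ses}
0\to R_G\to R_{G_v}\oplus R_{G\setminus v}\to R_{G_v\setminus v}\to 0 .
\end{equation}
\end{lem}

\begin{proof}
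Put $I=J_G+(x_v,y_v)$. Since $S/I=R_{G\setminus v}$ and
$S/(J_{G_v}+I)=R_{G_v\setminus v}$, we need only show $J_{G_v}\cap I=J_G$. Both
$J_{G_v}$ and $I$ contain $J_G$, and all three ideals are graded by the degree
in $x_v,y_v$. In degree zero, $I$ agrees with $J_G$. In positive degrees,
$J_{G_v}$ agrees with $J_G$, because for neighbors $a,b$ of $v$ we have
$x_vf_{ab}=x_af_{vb}-x_bf_{va}$ and $y_vf_{ab}=y_af_{vb}-y_bf_{va}$.
\end{proof}

\subsection{Castelnuovo--Mumford Regularity}

We refer to \cite{Eis} for the standard facts in this subsection. Let $\m$ be
the ideal of the variables. The regularity of a finitely generated graded
$S$-module $M\ne0$ is
\[
\reg M=\max\{j-i : \beta_{ij}(M)\ne0\}=\max\{i+j : H^i_\m(M)_j\ne0\}.
\]
In particular, $\reg R_G=\reg J_G-1$ when $G$ has an edge. Local cohomology does
not depend on the polynomial ring over which a quotient ring is presented, so
\eqref{eqn_ses} gives
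\begin{equation}\label{eqn_reg}
\reg R_G\le\max\{\reg R_{G_v},\ \reg R_{G\setminus v},\
\reg R_{G_v\setminus v}+1\}.
\end{equation}

By the Eagon--Northcott resolution, the ring $R_{K_m}$ of a complete graph is
Cohen--Macaulay of dimension $m+1$. Its regularity is $1$ if $m\ge2$, and $0$ if
$m=1$. Tensoring over $\K$ yields the following.

\begin{fact}\label{fact_cliques}
If $G$ has $n$ vertices and is a disjoint union of $c$ complete graphs, then
$R_G$ is Cohen--Macaulay of dimension $n+c$, and $\reg R_G$ is the number of
components having an edge.
\end{fact}

\begin{lem}[Matsuda--Murai {\cite[Corollary 2.2]{MM}}]\label{lem_mm}
For every $W\subseteq V(G)$, we have $\reg R_{G[W]}\le\reg R_G$.
\end{lem}

\begin{proof}
The minimal free resolution of $R_G$ carries a second grading, by the degree in
the variables $x_v,y_v$ with $v\notin W$. Its part of degree zero is a free
resolution of $R_{G[W]}$ whose shifts occur among the original ones.
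\end{proof}

\section{The Invariants $\nu(G)$ and $\rho(G)$}

Let $\uP=P_1,\dots,P_\ell$ be vertex-disjoint induced paths of $G$. We write
$\Pind$ for the subgraph of $G$ induced on all of their vertices. An
\textbf{orientation} of $\uP$ directs each $P_i$ from one end $s_i$ to the other
end $t_i$.

\begin{defn}[{\cite[Section 3]{LaC}}]\label{defn_doip}
An oriented family $\uP$ is \textbf{DOIP} if its members can be renumbered so
that, for all $i\le j$, every induced path of $\Pind$ from $s_i$ to $t_j$
contains some $P_k$. The number $\nu(G)$ is the maximum of
$\sum_i\card{E(P_i)}$ over all DOIP families in $G$.
\end{defn}

\begin{defn}
We set
\begin{align*}
\kappa(G)&=\#\{\text{cut vertices of }G\}
+\#\{\text{components of }G\text{ having an edge}\},\\
\rho(G)&=\max\{\kappa(G[W]) : W\subseteq V(G)\}.
\end{align*}
\end{defn}

By definition, $\rho$ cannot increase on passing to an induced subgraph.

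\begin{ex}
Let $G$ consist of three triangles sharing one vertex $v$. Then $\kappa(G)=2$,
while $\rho(G)=\kappa(G\setminus v)=3$. The three edges of $G\setminus v$ form a
DOIP family.
\end{ex}

\section{Preliminaries on Block Graphs}

A graph is a \textbf{block graph} if its maximal biconnected subgraphs are
complete, or equivalently, if the vertices of each cycle form a clique. This
property passes to induced subgraphs. By a \textbf{block} we mean a maximal
clique with at least two vertices, so each edge lies in exactly one block.

The \textbf{incidence forest} $T(G)$ of a block graph $G$ has the vertices and
the blocks of $G$ as its \textbf{nodes}, with $v$ joined to $B$ when $v\in B$.
It is the usual forest of blocks and cut vertices \cite[Section 3.1]{Die}, with
the remaining vertices added as leaves or isolated nodes. Its components
correspond to those of $G$, and no block is a leaf. We use the following two
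observations freely.

\begin{enumerate}
\item Let $Q=[v_0,\dots,v_r]$ be an induced path, and let $B_k$ be the block
containing $v_{k-1}$ and $v_k$. A clique contains at most one edge of $Q$, so
$\lift Q=[v_0,B_1,v_1,\dots,B_r,v_r]$ is a path of $T(G)$, the \textbf{lift} of
$Q$. Conversely, every path of $T(G)$ whose ends are vertices is the lift of an
induced path, since a chord would create a cycle in $T(G)$.
\item The \textbf{clique degree} $\cdeg_G(v)$ is the degree of $v$ in $T(G)$,
and $v$ is a cut vertex exactly when $\cdeg_G(v)\ge2$. By (1), $\cdeg_G(v)$ is
the largest number of pairwise nonadjacent neighbors of $v$. Hence a cut vertex
of an induced subgraph is a cut vertex of $G$.
\end{enumerate}

\begin{lem}\label{lem_completion}
Let $v$ be a cut vertex of a block graph $G$. Then $G\setminus v$, $G_v$, and
$G_v\setminus v$ are block graphs with fewer cut vertices than $G$. The last two
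have as many components as $G$, and
\[
\kappa(G_v)=\kappa(G_v\setminus v)=\kappa(G)-1 .
\]
Moreover, $\cdeg_{G_v}(v)=1$, and $\cdeg_{G_v}(u)=\cdeg_G(u)$ for $u\ne v$.
\end{lem}

\begin{proof}
Completion merges the blocks containing $v$ into one block and keeps the others.
Only $v$ lies in two of the merged blocks, so no other clique degree changes.
The new block has at least three vertices, so deleting $v$ afterwards only
removes a leaf from the incidence forest. The claim on $G\setminus v$ follows
from observation (2).
\end{proof}

\section{Characterization of DOIP Families in Block Graphs}\label{sec_doip}

In this section, $G$ is a block graph and $\uP=P_1,\dots,P_\ell$ is a family of
vertex-disjoint induced paths of $G$.

\subsection{Forbidden Subgraphs}

\begin{defn}[{\cite[Section 6.1]{LaC}}]\label{defn_forbidden}
Let $Q=[q_0,\dots,q_r]$, with $r\ge0$, be an induced path of $\Pind$ containing
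no $P_k$. Say that $Q$ is \textbf{attached} to $P_i$ at an end $q$ of $Q$ if
\begin{enumerate}
\item[(a)] $V(Q)\cap V(P_i)=\{q\}$ and $q$ is internal in $P_i$, or
\item[(b)] $V(Q)\cap V(P_i)=\varnothing$ and $q$ is adjacent to two vertices of
$P_i$.
\end{enumerate}
Suppose that $Q$ is attached to $P_i$ at $q_0$ and to $P_j$ at $q_r$, where
$i\ne j$. Then $Q$, together with the two edges at each attachment of type (b),
is an \textbf{internal strand}, an \textbf{internal fork}, or a \textbf{double
fork}, according as zero, one, or two attachments have type~(b). A
\textbf{complete ladder} is a $K_4$ with two vertices on $P_i$ and two on $P_j$,
where $i\ne j$.
\end{defn}

\begin{thm}\label{thm_char}
The following are equivalent:
\begin{enumerate}
\item $\uP$ is DOIP for every orientation;
\item $\uP$ is DOIP for some orientation;
\item $\Pind$ has no internal strand, internal fork, double fork, or complete
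ladder.
\end{enumerate}
\end{thm}

A member of $\uP$ that is a single vertex is contained in every path through
that vertex. Discarding it therefore affects neither these three conditions nor
the total length, and we assume from now on that every $P_i$ has an edge. Our
plan is to restate (3) in the incidence forest, and then to order the paths by
finding one that separates the others into two groups.

\begin{defn}
Let $\cL$ be a family of paths in a forest, each having an edge. We call $\cL$
\textbf{unobstructed} if its members are pairwise disjoint, and the connector of
any two members $L,M$ in the same component contains an end of $L$, an end of
$M$, or an entire member of $\cL$.
\end{defn}

\begin{lem}\label{lem_dictionary}
Condition (3) holds if and only if the lifts $\lift P_1,\dots,\lift P_\ell$ form
an unobstructed family in $T(\Pind)$.
\end{lem}

\begin{proof}
Paths in a forest are determined by their ends, so a block lies on $\lift P_i$
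exactly when it contains two vertices of $P_i$. Thus there is a complete ladder
if and only if two lifts meet. We may therefore assume that the lifts are
disjoint.

Let $Q$ be attached to $P_i$ and $P_j$ as in Definition~\ref{defn_forbidden}. At
an attachment of type (b), the end of $Q$ and its two neighbors lie on a cycle,
and hence in a block. Adding these blocks to $\lift Q$ gives a connected
subgraph that meets $\lift P_i$ and $\lift P_j$, and so contains their
connector. Its only vertices of $G$ are those of $Q$, so it contains no end of
$P_i$ or $P_j$, and no $\lift P_k$. Hence the family is not unobstructed.

Conversely, suppose that the connector of $\lift P_i$ and $\lift P_j$ contains
no end of either path, and no $\lift P_k$. Removing those of its ends that are
blocks leaves the lift of an induced path $Q$ containing no $P_k$. This $Q$ is
attached to $P_i$ and $P_j$, with type (a) where the connector ends in a vertex
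and type (b) where it ends in a block.
\end{proof}

\subsection{Ordering Paths in a Tree}

\begin{lem}\label{lem_tree}
Let $\cL$ be an unobstructed family of $\ell$ oriented paths in a tree $T$.
\begin{enumerate}
\item The members can be numbered $L_1,\dots,L_\ell$, with $L_i$ running from
$s_i$ to $t_i$, so that for all $i\le j$ the path of $T$ from $s_i$ to $t_j$
contains a member of $\cL$.
\item At least $\ell-1$ of the ends of the members are not leaves of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. For $L\in\cL$, each
component of $T\setminus V(L)$ is joined to $L$ by exactly one edge. Call the
component a \emph{side branch} of $L$ if this edge meets $L$ in an internal
node.

We claim that for some $M\in\cL$, no side branch of $M$ contains a member. If no
side branch of any member contains a member, there is nothing to prove.
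Otherwise, among all side branches containing a member, choose one with the
fewest nodes, say the side branch $C$ of $L$. Let $M$ be a member in $C$ nearest
to $L$. The connector of $L$ and $M$ starts at an internal node of $L$, and by
the choice of $M$ it contains no member. It must therefore arrive at an end of
$M$. Consequently, each side branch of $M$ avoids $L$, and so lies in
$C\setminus V(M)$. By the minimality of $C$, it contains no member. This proves
the claim.

Let $M$ run from $s$ to $t$. Delete the edges of $M$ from $T$, and let $T_s$ and
$T_t$ be the components containing $s$ and $t$. By the claim, the other members
split into a family $\cL_s$ in $T_s$ and a family $\cL_t$ in $T_t$. Connectors
between members of $\cL_s$ stay in $T_s$, so $\cL_s$ is unobstructed in $T$, and
likewise so is $\cL_t$.

Order these two families by induction, and list $\cL_s$, then $M$, then $\cL_t$.
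Let $i\le j$. If $L_i$ and $L_j$ both belong to $\cL_s$ or both to $\cL_t$, the
induction hypothesis applies. Otherwise $s_i\in T_s$ and $t_j\in T_t$, and the
path between them contains $M$. This proves (1).

If $\cL_s$ is nonempty, then $s$ is not a leaf. Together with the ends supplied
by induction, this gives at least $\card{\cL_s}$ ends in $T_s$ that are not
leaves of $T$. The same holds for $t$, and
$\card{\cL_s}+\card{\cL_t}=\ell-1$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_char}]
Clearly (1) implies (2). If (3) holds, then by Lemma~\ref{lem_dictionary} we may
apply Lemma~\ref{lem_tree}(1) in each component of $T(\Pind)$, for any
orientation. Concatenating the resulting orders gives (1).

Suppose that (3) fails, and fix any orientation. By Lemma~\ref{lem_dictionary},
some $\lift P_i$ and $\lift P_j$ with $i\neq j$ either share a block, or have a
connector containing none of their ends and no $\lift P_k$. Let $C$ be this
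block or connector. The subgraph
\[
(\lift P_i\setminus t_i)\cup C\cup(\lift P_j\setminus s_j)
\]
is connected, and it omits a vertex of every $P_k$. So there is an induced path
of $\Pind$ from $s_i$ to $t_j$ containing no $P_k$. By symmetry, there is also
one from $s_j$ to $t_i$. Neither of $P_i,P_j$ can then precede the other, and
(2) fails.
\end{proof}

\subsection{Equality of $\nu(G)$ and $\rho(G)$}

\begin{prop}\label{prop_nu_rho}
For every block graph $G$, we have $\nu(G)=\rho(G)$.
\end{prop}

\begin{proof}
Let $\uP$ be DOIP. Its lifts are unobstructed, by Theorem~\ref{thm_char} and
Lemma~\ref{lem_dictionary}. Suppose that a component of $\Pind$ contains $m$ of
the paths, with $p$ internal vertices in all. These paths have $p+m$ edges.
Their internal vertices are cut vertices of $\Pind$, and by
Lemma~\ref{lem_tree}(2) so are at least $m-1$ of their ends. The component thus
contributes at least $p+m$ to $\kappa(\Pind)$. Summing over the components gives
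$\sum_i\card{E(P_i)}\le\kappa(\Pind)\le\rho(G)$.

Conversely, choose an induced subgraph $H$ with $\kappa(H)=\rho(G)$ and no
isolated vertices. Root each component of $T(H)$ at a leaf. The vertices of $H$
that have children are the roots and the cut vertices, so there are $\kappa(H)$
of them. For each such vertex $u$, choose a grandchild $u'$. The map
$u\mapsto u'$ is injective, so the $\kappa(H)$ edges $\{u,u'\}$ form
vertex-disjoint paths $P_1,\dots,P_\ell$. These come from descending paths of
$T(H)$, and are therefore induced. Orient them downwards, and number them by
nondecreasing depth of $s_i$. If $i\le j$, then $s_i$ is not a proper descendant
of $s_j$, so any path of $T(H)$ from $s_i$ to $t_j$ passes through $s_j$ and
contains $\lift P_j$. Since induced paths of $\Pind$ are induced paths of $H$,
the family is DOIP. Hence $\nu(G)\ge\rho(G)$.
\end{proof}

\section{The Regularity of $S/J_G$ for Block Graphs}\label{sec_reg}

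This section proves the second part of Theorem~\ref{thm_main}.

\begin{thm}\label{thm_reg}
For every block graph $G$, we have $\reg(S/J_G)=\rho(G)=\nu(G)$.
\end{thm}

We bound the regularity from both sides by induction on the number of cut
vertices, using \eqref{eqn_ses}. Any cut vertex serves for the lower bound,
while the upper bound needs a well-chosen one.

\begin{lem}[cf.\ {\cite[Theorem 1.1]{EHH}}, {\cite[Theorem 2.2]{HR}}]
\label{lem_lower}
Let $G$ be a block graph with $n$ vertices and $c$ components, and put
$d=d(G)=n+c$. Then $H^i_\m(R_G)=0$ for $i<d$, and
$H^d_\m(R_G)_{\kappa(G)-d}\ne0$. In particular, $\reg R_G\ge\kappa(G)$.
\end{lem}

\begin{proof}
If $G$ has no cut vertex, this follows from Fact~\ref{fact_cliques}. Otherwise,
let $v$ be a cut vertex. By Lemma~\ref{lem_completion}, the induction hypothesis
applies to the other three graphs in \eqref{eqn_ses}, and
\[
d(G_v)=d,\qquad d(G\setminus v)\ge d,\qquad d(G_v\setminus v)=d-1 .
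\]
So $H^i_\m$ vanishes on the middle term of \eqref{eqn_ses} for $i<d$, and on the
last term for $i<d-1$. The long exact sequence gives $H^i_\m(R_G)=0$ for $i<d$,
and an injection
\[
H^{d-1}_\m(R_{G_v\setminus v})\hookrightarrow H^d_\m(R_G).
\]
Its source is nonzero in degree $\kappa(G_v\setminus v)-(d-1)=\kappa(G)-d$.
\end{proof}

\begin{lem}\label{lem_drop}
If a block graph $G$ has a cut vertex, then it has a cut vertex $v$ with
$\rho(G_v)<\rho(G)$.
\end{lem}

\begin{proof}
We first find an induced path $[a,v,b]$ in which $a$ and $b$ have clique degree
at most two. If all clique degrees are at most two, take any cut vertex $v$ and
two nonadjacent neighbors. Otherwise, root the components of $T(G)$, and let $v$
be a deepest vertex of clique degree at least three. At least two blocks are
children of $v$. Let $a$ be a child of one of them, and $b$ a child of another.

Choose $W$ with $\kappa(G_v[W])=\rho(G_v)$. By Lemma~\ref{lem_completion}, each
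$u\in\{a,v,b\}$ has clique degree at most two in $G_v$. Adding such a vertex to
$W$ does not decrease $\kappa(G_v[W])$: the old cut vertices remain cut
vertices, $u$ joins at most two components, and if it joins two then it is a new
cut vertex. We may thus assume $a,v,b\in W$. Then $v$ is a cut vertex of $G[W]$,
and $G_v[W]=(G[W])_v$. By Lemma~\ref{lem_completion},
\[
\rho(G_v)=\kappa(G[W])-1<\rho(G). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_reg}]
By Lemmas \ref{lem_mm} and \ref{lem_lower}, we have
$\reg R_G\ge\reg R_{G[W]}\ge\kappa(G[W])$ for all $W$. Hence
$\reg R_G\ge\rho(G)$.

For the reverse inequality, use induction on the number of cut vertices. If
there are none, Fact~\ref{fact_cliques} gives $\reg R_G=\kappa(G)\le\rho(G)$.
Otherwise, take $v$ as in Lemma~\ref{lem_drop}. Then
$\rho(G_v\setminus v)\le\rho(G_v)<\rho(G)$ and
$\rho(G\setminus v)\le\rho(G)$. By \eqref{eqn_reg}, Lemma~\ref{lem_completion},
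and the induction hypothesis,
\[
\reg R_G\le\max\{\rho(G_v),\ \rho(G\setminus v),\ \rho(G_v\setminus v)+1\}
\le\rho(G).
\]
Finally, $\rho(G)=\nu(G)$ by Proposition~\ref{prop_nu_rho}.
\end{proof}

\end{document}
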